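\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\bx}{\cB\langle \X\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hp}{\mathbb{H}^{+}}

\title[On the operator-valued arcsine law]{On the operator-valued arcsine law:
a short proof of a theorem of Belinschi, Popa and Vinnikov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belinschi, Popa and Vinnikov showed that the free convolution square of the
operator-valued Bernoulli law of variance $b\mapsto aba$ is a monotone central
limit law, and that for invertible $a$ its reciprocal Cauchy transform solves an
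Abel equation. We give a short proof of this theorem, together with the central
limit theorem and the moment formula behind it. The limit theorem comes from the
binomial expansion of one operator on polynomials. The convolution identity and
the Abel equation are then read from two reflections of the integers. Neither
subordination nor cumulants are needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cB$ is a unital C$^\ast$-algebra. A $\cB$-valued
C$^\ast$-probability space $(\cA,E)$ consists of a unital inclusion
$\cB\subset\cA$ of C$^\ast$-algebras and a conditional expectation
$E\colon\cA\to\cB$. We write $\bx$ for the $\ast$-algebra of non-commutative
polynomials over $\cB$ in a self-adjoint symbol $\X$. It is graded by degree, the
\emph{monomials of degree $n$} being the expressions
\begin{equation}\label{mono}
p=b_0\X b_1\X\cdots\X b_n,\qquad b_0,\dots,b_n\in\cB .
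\end{equation}
The \emph{distribution} of a self-adjoint $X\in\cA$ is the map
$\mu\colon\bx\to\cB$, $\mu(p)=E(p(X))$. It is \emph{centered} if $\mu(\X)=0$, and
its \emph{variance} is $\eta(b)=\mu(\X b\X)$. \emph{Weak convergence} of
distributions means convergence in norm at each $p$. Applying $\mu$ entrywise to
matrices gives its \emph{fully matricial extension} $\widetilde\mu$; at the level
of $M_m(\cB)$ we let $\X$ stand for $\X\otimes1_m$. Finally, $\Sigma_\cB^0$ is the
set of positive conditional expectations $\mu\colon\bx\to\cB$ for which there is
$C>0$ with $\|\widetilde\mu(b_0\X\cdots\X b_n)\|\le C^n\|b_0\|\cdots\|b_n\|$ at all
matrix levels.

The Boolean, free and monotone central limit laws are the Bernoulli law $\Ber$,
the semicircular law $\gs$ and the arcsine law $\ga$. The subject of this note is
\cite[Theorem 3.2]{BPV}, reproduced here as Theorem \ref{main}: if $\Ber$ has
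variance $b\mapsto aba$, then $\Ber\boxplus\Ber$ is an arcsine law, and for
invertible $a$ its reciprocal Cauchy transform satisfies an Abel equation. The
proof in \cite{BPV} derives a quadratic equation from analytic subordination,
iterates it, passes to the monotone central limit, and appeals to uniqueness of
analytic solutions. Non-invertible $a$ are reached by approximation. Anshelevich
and Williams \cite{AW} later computed free convolution powers of Bernoulli laws
by means of Jacobi parameters, relying on \cite{BPV} for the identification with
the monotone limit. The limit theorem itself is due to Muraki \cite{M} for
$\cB=\mathbb C$ and to Popa \cite{P} in general. Its moment formula
\cite[Theorem 2.5]{BPV} received a shorter derivation by Hasebe and Saigo
\cite{HS}, once the monotone cumulants and their moment-cumulant formula are in
place. Jekel \cite{J} generalized it using Loewner chains.

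We prove both theorems of \cite{BPV} starting from the definitions. Adding one
monotone independent summand acts on $\bx$ by an operator $T$, and $T-I$ lowers
degrees by at least two. The central limit theorem is therefore the binomial
formula for $T^N$ (Theorem \ref{clt}). For the variance $b\mapsto2aba$, the limit
turns out to be the distribution of $(u+v)\otimes a$, where $u,v$ are two
reflections of $\mathbb Z$. This makes $\Ber\boxplus\Ber=\ga$ visible for every
self-adjoint $a$ at once, and it reduces the Abel equation to a scalar identity
evaluated at $ba^{-1}$.

Several of the ingredients have precedents. The operator $T$ encodes Muraki's
formula for monotone convolution, in the operator-valued form of \cite{P,HS}, and
its leading part $\Delta$ is an instance of the operation $\star$ of \cite{HS}.
The use of a grading to turn convolution powers into an exponential follows
Sch\"urmann's central limit theorem for coalgebras \cite{Sch}. Counting by
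successive removal of adjacent pairs is Saigo's device \cite{Sa}, and the weights
in Corollary \ref{moments} are those of the hook length formula for forests
\cite[\S5.1.4]{K}. That the arcsine moments for the variance $b\mapsto aba$ are
scalar multiples of $(ab)^n$ is observed in the proof of
\cite[Corollary 2.8]{BPV}. The reflections are the familiar generators of the
infinite dihedral group. What we contribute is the short route through these
ideas.

The remainder of this section fixes the definitions. Section 2 describes the
Bernoulli and arcsine laws, and Section 3 proves the relations between the three
limits. Results of \cite{BPV} are numbered as in its arXiv version.

\subsection{Independence and Cauchy transforms}

For $X\in\cA$, let $\cB\langle X\rangle$ be the algebra generated by $\cB$ and
$X$, and let $\cB\langle X\rangle_0$ be the span of the monomials of positive
degree in $X$.

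\begin{defn}
Let $X_1,X_2,\dots$ be self-adjoint elements of $(\cA,E)$, and consider products
$A_1\cdots A_r$ with $A_l\in\cB\langle X_{i_l}\rangle$ and $i_l\ne i_{l+1}$ for
all $l$.
\begin{enumerate}
\item[(a)] The $X_i$ are \emph{free} over $\cB$ if $E(A_1\cdots A_r)=0$ whenever
all $E(A_l)$ vanish.
\item[(b)] They are \emph{monotone independent} over $\cB$ if
\[
E(A_1\cdots A_r)=E\bigl(A_1\cdots A_{j-1}E(A_j)A_{j+1}\cdots A_r\bigr)
\]
whenever $A_l\in\cB\langle X_{i_l}\rangle_0$ for all $l$ and
$i_{j-1}<i_j>i_{j+1}$. For $j=1$ or $j=r$ the meaningless inequality is dropped.
\end{enumerate}
\end{defn}

The distribution of the sum of two free elements depends only on their
distributions $\mu_1,\mu_2$, and is denoted by $\mu_1\boxplus\mu_2$ (see
\cite{V}).

Let $\Hp(M_m(\cB))$ be the set of $b\in M_m(\cB)$ whose imaginary part is positive
and invertible; any such $b$ is invertible. If $X$ has distribution $\mu$, the
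\emph{Cauchy transform} of $\mu$ and its reciprocal are
\[
G_\mu(b)=(E\otimes\id_m)\bigl((b-X\otimes1_m)^{-1}\bigr),\qquad
F_\mu(b)=G_\mu(b)^{-1},\qquad b\in\Hp(M_m(\cB)).
\]
They do not depend on the choice of $X$.

\section{The operator-valued Bernoulli and arcsine laws}

\subsection{The Bernoulli law $\Ber$}

The Bernoulli law of variance $\eta$ vanishes on monomials of odd degree, and in
even degree it is defined by
\[
\Ber(b_0\X b_1\cdots\X b_{2k})=b_0\,\eta(b_1)\,b_2\,\eta(b_3)\cdots
\eta(b_{2k-1})\,b_{2k}.
\]
If $\eta(b)=aba$ with $a=a^\ast\in\cB$, the right side is the value of the
monomial at $\X=a$. In this case $\Ber$ is concentrated at $\pm a$:
\begin{equation}\label{ber}
\Ber(p)=\tfrac12\bigl(p(a)+p(-a)\bigr),\qquad p\in\bx .
\end{equation}

\subsection{The arcsine law $\ga$}

Given a variance $\eta$, define a linear operator $\Delta$ on $\bx$ as follows.
For a monomial \eqref{mono}, $\Delta p$ is the sum, over $1\le j\le n-1$, of the
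monomials obtained from $p$ by replacing the segment $\X b_j\X$ with $\eta(b_j)$.
Thus $\Delta$ lowers degrees by two, and it vanishes in degrees $0$ and $1$. If
$p$ has degree $2k$, then $\Delta^kp\in\cB$ is a sum of
$(2k-1)!!=(2k-1)(2k-3)\cdots1$ terms.

\begin{thm}\label{clt}
Let $X_1,X_2,\dots$ be monotone independent self-adjoint elements of $(\cA,E)$
with a common centered distribution $\mu$ of variance $\eta$. Then the
distribution of $S_N=(X_1+\dots+X_N)/\sqrt N$ converges weakly to the element
$\ga\in\Sigma^0_\cB$ given on monomials $p$ of degree $n$ by
\begin{equation}\label{arc}
\ga(p)=\begin{cases}\Delta^kp/k!&\text{if } n=2k,\\
0&\text{if $n$ is odd.}\end{cases}
\end{equation}
The same formula, with $\eta\otimes\id_m$ in place of $\eta$, gives
$\widetilde\ga$ over $M_m(\cB)$.
\end{thm}

The limit depends only on $\eta$, and is called the \emph{arcsine law of variance
$\eta$}.

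\begin{proof}
Number the letters $\X$ in \eqref{mono} from $1$ to $n$. For
$J\subset\{1,\dots,n\}$, form $p_J$ from $p$ by replacing, for each maximal
interval $\{i,\dots,j\}$ of $J$, the segment $\X b_i\X\cdots b_{j-1}\X$ with its
value under $\mu$. The formula $Tp=\sum_Jp_J$ is multilinear in $b_0,\dots,b_n$,
so it defines a linear operator $T$ on $\bx$.

Put $Y_N=X_1+\dots+X_N$ and $Y_0=0$, and expand $p(Y_N)$ into words in
$X_1,\dots,X_N$. Since $N$ is the largest index, monotone independence allows us
to replace the maximal runs of $X_N$ in a word, one after another, by their
expectations. The words having $X_N$ exactly at the positions in $J$ therefore
contribute $E(p_J(Y_{N-1}))$. Hence $E(p(Y_N))=E((Tp)(Y_{N-1}))$, and by
induction
\[
E(p(Y_N))=(T^Np)(0).
\]

Now $p_\emptyset=p$, and $p_J$ has degree $n-|J|$. Because $\mu(\X)=0$, we have
$p_J=0$ whenever $J$ has an isolated point. So the only non-empty $J$ with
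$|J|\le2$ that contribute are the pairs $\{j,j+1\}$, and the operator $D=T-I$
satisfies
\[
Dp=\Delta p+(\text{terms of degree at most } n-3).
\]
Consequently $D^jp=0$ for $2j>n$, and $D^kp=\Delta^kp$ if $n=2k$. The binomial
formula for $(I+D)^N$ gives
\[
E(p(S_N))=\sum_{0\le j\le n/2}N^{-n/2}\binom Nj\,(D^jp)(0).
\]
As $N\to\infty$, the scalar coefficient tends to $0$ if $j<n/2$ and to $1/j!$ if
$j=n/2$. This is \eqref{arc}.

Positivity and the conditional expectation property pass to the limit. Applying
$\Delta$ entrywise to a monomial with matrix coefficients amounts to using
$\eta\otimes\id_m$, which gives the formula for $\widetilde\ga$. Lastly,
$\|\eta\otimes\id_m\|\le\|X_1\|^2$ and $(2k-1)!!/k!\le2^k$, so $\ga$ satisfies the
exponential bound with any $C>\sqrt2\,\|X_1\|$.
\end{proof}

Only \eqref{arc} is needed for Theorem \ref{main}, but it quickly yields the form
of the moments given in \cite[Theorem 2.5]{BPV}. Let $NC_2(n)$ be the set of
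non-crossing pairings of $\{1,\dots,n\}$. Write $|\gamma|$ for the number of
blocks of $\gamma$, $\gamma_1\oplus\gamma_2$ for the concatenation of two
pairings, and $\widetilde\gamma$ for $\gamma$ surrounded by one new block.

\begin{cor}\label{moments}
For $n\ge1$ and $b\in M_m(\cB)$ we have
$\widetilde\ga([\X b]^n)=\sum_{\gamma\in NC_2(n)}V(\gamma,b)\,b$, where, with
$\eta$ acting entrywise,
\begin{gather*}
V((1,2),b)=\eta(b),\qquad
V(\gamma_1\oplus\gamma_2,b)=V(\gamma_1,b)\,b\,V(\gamma_2,b),\\
V(\widetilde\gamma,b)=\frac1{|\gamma|+1}\,\eta\bigl(b\,V(\gamma,b)\,b\bigr).
\end{gather*}
\end{cor}

\begin{proof}
Both sides vanish for odd $n$, so let $n=2k$. A term of $\Delta^k([\X b]^n)$ is
specified by the pairs of letters removed and the order of their removal. These
data are exactly a pairing $\gamma\in NC_2(n)$ and an ordering of its blocks in
which each block comes after those nested inside it. Whatever the ordering, the
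term equals $W(\gamma,b)\,b$, where $W$ obeys the above recurrences with the
factor $1/(|\gamma|+1)$ omitted. By \eqref{arc}, the moment formula holds with
$V(\gamma,b)=q(\gamma)W(\gamma,b)$, where $q(\gamma)$ is the probability that a
uniformly random ordering of the blocks is of the kind just described.

Clearly $q((1,2))=1$. The orderings induced on disjoint sets of blocks are
independent and uniform, so $q(\gamma_1\oplus\gamma_2)=q(\gamma_1)q(\gamma_2)$.
In $\widetilde\gamma$ the new block must come last, which has probability
$1/(|\gamma|+1)$ independently of the ordering of the others. Thus
$q(\widetilde\gamma)=q(\gamma)/(|\gamma|+1)$, and $V$ satisfies the recurrences.
\end{proof}

\section{Relations between the Bernoulli, arcsine and semicircular laws}

We come to the main result.

\begin{thm}\label{main}
Let $a\in\cB$ be self-adjoint, let $\Ber$ be the Bernoulli law of variance
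$b\mapsto aba$, and let $\ga$ be the arcsine law of variance $b\mapsto2aba$. Then
\[
\Ber\boxplus\Ber=\ga .
\]
If $a$ is invertible and $\phi(b)=ba^{-1}ba^{-1}$, then moreover
\[
\phi(F_\ga(b))=\phi(b)-4,\qquad b\in\Hp(\cB).
\]
Both relations hold over every $M_m(\cB)$, with $a\otimes1_m$ in place of $a$.
\end{thm}

\begin{proof}
For a monomial $p$ of degree $2k$, each of the $(2k-1)!!$ terms of $\Delta^kp$
equals $2^kp(a)$. So $\ga$ vanishes in odd degrees, and \eqref{arc} gives
\begin{equation}\label{central}
\ga(p)=\frac{2^k(2k-1)!!}{k!}\,p(a)=\binom{2k}k\,p(a).
\end{equation}

On $\ell^2(\mathbb Z)$, with basis $(e_j)$ and state
$\tau(x)=\langle xe_0,e_0\rangle$, consider the self-adjoint unitaries
\[
ue_j=e_{j+(-1)^j},\qquad ve_j=e_{j-(-1)^j}.
\]
An alternating word of length $r\ge1$ in $u,v$ sends $e_0$ to $e_{\pm r}$, so
$\tau$ vanishes on it. Take $\cA=B(\ell^2(\mathbb Z))\otimes_{\min}\cB$ and
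$E=\tau\otimes\id$. For a monomial $p$ of degree $n$ we have
\[
E(p(x\otimes a))=\tau(x^n)\,p(a),\qquad x\in B(\ell^2(\mathbb Z)).
\]
By \eqref{ber}, $u\otimes a$ and $v\otimes a$ therefore have distribution $\Ber$.
They are free over $\cB$. Indeed, since $u^2=1$, the elements of
$\cB\langle u\otimes a\rangle$ annihilated by $E$ have the form $u\otimes c$ with
$c\in\cB$, and likewise for $v$, so $E$ vanishes on their alternating products.
Hence $\Ber\boxplus\Ber$ is the distribution of $s\otimes a$, where $s=u+v$. But
$se_j=e_{j+1}+e_{j-1}$, so $\tau(s^n)$ counts the walks of length $n$ on
$\mathbb Z$ from $0$ to $0$. There are none for odd $n$, and $\binom{2k}k$ for
$n=2k$. Comparison with \eqref{central} proves $\Ber\boxplus\Ber=\ga$.

Let $\nu$ be the spectral measure of $s$ at $e_0$, which lives on $[-2,2]$, and
let $g(z)=\int(z-t)^{-1}\,d\nu(t)$. For $|z|>2$ we have
$g(z)=\sum_k\binom{2k}kz^{-2k-1}=z^{-1}(1-4z^{-2})^{-1/2}$. By the identity
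theorem,
\begin{equation}\label{scalar}
g(z)^2(z^2-4)=1,\qquad z\in\mathbb C\setminus[-2,2].
\end{equation}
Suppose that $a$ is invertible, take $b\in\Hp(\cB)$, and put $w=ba^{-1}$. For real
$t$, the element $(w-t)a=b-ta$ lies in $\Hp(\cB)$ and so is invertible. Thus the
spectrum of $w$ misses $\mathbb R$, and $g(w)$ is defined by the holomorphic
functional calculus. Since $s\otimes a$ has distribution $\ga$,
\[
G_\ga(b)=\int(b-ta)^{-1}\,d\nu(t)=a^{-1}\int(w-t)^{-1}\,d\nu(t)=a^{-1}g(w),
\]
the last step being Fubini's theorem in the Cauchy integral that defines $g(w)$.
Therefore $F_\ga(b)a^{-1}=g(w)^{-1}$, and \eqref{scalar} gives
\[
\phi(F_\ga(b))=g(w)^{-2}=w^2-4=\phi(b)-4 .
\]

Equal distributions have equal matricial extensions, and the last computation is
unchanged for $b\in\Hp(M_m(\cB))$ and $a\otimes1_m$.
\end{proof}

Formula \eqref{central} also gives the relation with the semicircular law in
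\cite[Proposition 3.3(1)]{BPV}. Here we quote two standard facts. The semicircular
law of variance $\eta$ satisfies
$\widetilde\gs([\X b]^n)=\sum_{\gamma\in NC_2(n)}W(\gamma,b)\,b$ for $n\ge1$, with
$W$ as in the proof of Corollary \ref{moments} (see \cite{Sp}). And if
$M_\mu(b)=\sum_{n\ge0}\widetilde\mu([\X b]^n)$, then the series
$B_\mu=1-M_\mu^{-1}$, taken near $0$ at all matrix levels, determines $\mu$ and is
additive under the Boolean convolution $\uplus$ (see \cite{Pb,AW}).

\begin{cor}
If $\gs$ has variance $b\mapsto aba$ and $\ga$ is as in Theorem \ref{main}, then
$\gs\uplus\gs=\ga$.
\end{cor}

\begin{proof}
Put $y=(ab)^2$, with $b$ small. For $\gamma\in NC_2(2k)$ we have
$W(\gamma,b)\,b=y^k$, so $M_\gs(b)$ is the generating series of the Catalan
numbers evaluated at $y$. That is, $M_\gs(b)^{-1}=\frac12(1+\sqrt{1-4y})$. By
\eqref{central}, $M_\ga(b)^{-1}=\sqrt{1-4y}$. Hence $B_\ga=2B_\gs$.
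\end{proof}

We end with two comments.

\begin{remark}
(1) The proof of Theorem \ref{main} solves the Abel equation explicitly. For
invertible $a$,
\[
F_\ga(b)=f(ba^{-1})\,a,
\]
where $f=1/g$ is the branch of $\sqrt{z^2-4}$ on $\mathbb C\setminus[-2,2]$
asymptotic to $z$ at infinity.

(2) Part (2) of Proposition 3.3 in the arXiv version of \cite{BPV} is not used
above, and it does not hold as stated there. It would make the normalized partial
trace of the $M_m(\cB)$-valued semicircular law of variance $b\mapsto dbd$, where
$d=\mathrm{diag}(a_1,\dots,a_m)$, a semicircular law. For $\cB=\mathbb C$ and
$d=\mathrm{diag}(1,0)$, the partial trace has second moment $1/2$ and fourth
moment $1$. The semicircular law of variance $1/2$ has fourth moment $1/2$.
\end{remark}

\end{document}
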